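# A short proof of the locality of the complex Monge-Ampère operator in Cegrell's classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Nguyen Van Khue and Pham Hoang Hiep that $dd^c\max(u,v)\wedge T=dd^cu\wedge T$ on $\{u>v\}$ in Cegrell's class $\mathcal E$. It consists of an integration by parts against a quasi-plurisubharmonic function with compact support in $\{u>v\}$, and it works for any closed positive current $T$ of bidimension $(1,1)$. Their Xing type comparison principles follow as applications.

2020 Mathematics Subject Classification: Primary 32W20, Secondary 32U15, 32U40.

Key words and phrases: complex Monge-Ampère operator, Cegrell's classes, plurifine locality.

## 1. Introduction

Let $\Omega\subset\mathbf C^n$ be a bounded hyperconvex domain. Bedford and Taylor [BT2] showed that the Monge-Ampère operator on bounded plurisubharmonic (psh) functions is local in the plurifine topology. For Cegrell's class $\mathcal E$, the main theorem of [KH] (Theorem 4.1 there) states that
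$$dd^c\max(u,v)\wedge T|_{\{u>v\}}=dd^cu\wedge T|_{\{u>v\}}$$
whenever $u,u_1,\dots,u_{n-1}\in\mathcal E$, $v\in\mathrm{PSH}^-(\Omega)$ and $T=dd^cu_1\wedge\dots\wedge dd^cu_{n-1}$. The difficulty is that $\{u>v\}$ need not be open.

The proof in [KH] first treats constant $v$. It establishes the identity for continuous approximants, multiplies by $\max(u-v,0)$, and passes to the limit by a convergence theorem with discontinuous weights (Corollary 5.2 in [Ce1]). A second step deduces the general case. Theorem 2.2 in [BGZ] and the extensions in [HZG], [HH] and [EK] also rest on approximation and weighted convergence. Those of [BGZ], [HH] and [EK] use the bounded case as well.

We argue instead as one does on an open set, with test functions. The set $\{u>v\}$ may support no smooth test function, but it supports enough quasi-psh ones, namely
$$\varphi=\max(u-a\chi,0),\qquad a<0,\quad \chi\in C_0^\infty(\{v<a\}),\quad 0\le\chi\le1 .$$
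Moving $dd^c$ onto $\varphi$ gives Theorem 4.1. The integration by parts needed for this is Proposition 3.1, which we prove by convolution and semicontinuity alone. No weighted convergence theorem, capacity, quasicontinuity or previously known case of the theorem is used. Cegrell's theory enters the proof only to identify his product with $dd^c(uT)$. In Theorem 4.2 we recover the other main results of [KH], the comparison principles in their Theorems 4.7 and 4.9.

The weight $\max(u-a,0)$ and the covering of $\{u>v\}$ by rational levels are taken from [KH]. Proposition 3.1 is a local variant of Theorem 3.2 in [Ce1], and its method is standard; compare the proof of Theorem 2.2 in [Vu], and see [DL] for related formulas. Statements about two functions that agree on $\{u>v\}$ appear in [HH] and [EK]. Our contribution is the direct proof by test functions.

## 2. Preliminaries

We collect some standard facts. In 2.1 and 2.2, $\Omega$ is any open subset of $\mathbf C^n$. We write $\mathrm{PSH}^-(\Omega)$ for the nonpositive psh functions, $\beta=dd^c|z|^2$, and $x^+=\max(x,0)$.

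**2.1.** Let $T$ be a closed positive current of bidimension $(1,1)$ on $\Omega$, with trace measure $\tau=\beta\wedge T$. For $f\in L^1_{loc}(\tau)$ define the distribution $Lf=dd^c(fT)$, that is,
$$\langle Lf,\chi\rangle=\int f\,dd^c\chi\wedge T,\qquad \chi\in C_0^\infty(\Omega).$$
Its support lies in $\operatorname{supp}f$, and $Lf=dd^cf\wedge T$ for smooth $f$. If $f_j\to f$ in $L^1_{loc}(\tau)$, then $Lf_j\to Lf$. Put $\mathcal P_T=\mathrm{PSH}(\Omega)\cap L^1_{loc}(\tau)$. By regularization, $Lf$ is a positive measure for $f\in\mathcal P_T$.

**2.2.** Let $\mu_j\to\mu$ weakly be positive Radon measures, and let $h:\Omega\to[-\infty,\infty)$ be upper semicontinuous. Suppose that the $\mu_j$ are carried by one compact set, or that $h\ge0$ has compact support. Then
$$\limsup_{j\to\infty}\int h\,d\mu_j\le\int h\,d\mu,$$
as one sees by writing $h$ as a decreasing limit of continuous functions.

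**2.3.** Whenever Cegrell's classes occur, $\Omega$ is a bounded hyperconvex domain. The class $\mathcal E_0$ consists of the bounded psh functions with zero boundary values and finite Monge-Ampère mass. The class $\mathcal F$ consists of the limits of decreasing sequences in $\mathcal E_0$ with uniformly bounded masses. A function of $\mathrm{PSH}^-(\Omega)$ is in $\mathcal E$ if on each compact set it agrees with a function of $\mathcal F$.

The class $\mathcal E$ is a convex cone containing the bounded functions of $\mathrm{PSH}^-(\Omega)$, and $\max(u,v)\in\mathcal E$ for $u\in\mathcal E$, $v\in\mathrm{PSH}^-(\Omega)$. For $u_1,\dots,u_p\in\mathcal E$, the current $dd^cu_1\wedge\dots\wedge dd^cu_p$ is defined as the weak limit of $dd^cu_1^j\wedge\dots\wedge dd^cu_p^j$, for any sequences $\mathcal E_0\ni u_i^j\searrow u_i$. It is closed, positive, symmetric, additive in each factor, and local on open sets. See Section 4 of [Ce1], and for $p<n$ also Section 4 of [HKV].

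**2.4.** Cegrell's product is a case of 2.1: *if $u_1,\dots,u_{n-1}\in\mathcal E$ and $T=dd^cu_1\wedge\dots\wedge dd^cu_{n-1}$, then every $f\in\mathcal E$ lies in $\mathcal P_T$, and $dd^cf\wedge T=Lf$.* We recall why, writing $T_j$ for the approximating products in 2.3.

Integrability is local, so we may take $f,u_i\in\mathcal F$, with approximants $f^j,u_i^j$ of bounded mass. Given a ball $B\Subset\Omega$, choose $\rho\in\mathcal E_0$ with $dd^c\rho=\beta$ on $B$. For every $m$,
$$\int_B(-f^m)\,d\tau\le\liminf_j\int_\Omega(-f^j)\,dd^c\rho\wedge T_j=\liminf_j\int_\Omega(-\rho)\,dd^cf^j\wedge T_j<\infty .$$
The three steps use lower semicontinuity, integration by parts in $\mathcal E_0$, and the bound $\int dd^cg_1\wedge\dots\wedge dd^cg_n\le\prod_i(\int(dd^cg_i)^n)^{1/n}$ in $\mathcal E_0$ (Section 3 and Corollary 5.6 in [Ce1]). Letting $m\to\infty$ gives $f\in\mathcal P_T$.

For continuous $f\in\mathcal E_0$ we have $fT_j\to fT$, so the two products agree. Any $f\in\mathcal E$ is a decreasing limit of continuous $f^m\in\mathcal E_0$ (Theorem 2.1 in [Ce1]). Then $Lf^m\to Lf$ by 2.1, while $dd^cf^m\wedge T\to dd^cf\wedge T$ by 2.3 and a diagonal choice $j=j(m)$.

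## 3. Integration by parts

Let $\Omega$ and $T$ be as in 2.1. By a *quasi-psh test function* we mean a bounded function $\varphi\ge0$, with compact support in $\Omega$, such that $\varphi+C|z|^2$ is psh for some $C\geq0$. Then $L\varphi=L(\varphi+C|z|^2)-C\tau$ is a signed measure carried by $\operatorname{supp}\varphi$.

If $u\in\mathrm{PSH}^-(\Omega)$ and $\theta\in C_0^\infty(\Omega)$, then $(u+\theta)^+$ is such a function. Indeed, it lies between $0$ and $\theta^+$, and
$$(u+\theta)^++C|z|^2=\max(u+\theta+C|z|^2,\ C|z|^2)$$
is psh for large $C$.

**3.1. Proposition.** *Let $f\in\mathcal P_T$ and let $\varphi$ be a quasi-psh test function. Then $f$ is integrable with respect to $|L\varphi|$, and*
$$\int\varphi\,Lf=\int f\,L\varphi .$$

*Proof.* Let $f_j,\varphi_j$ be the standard regularizations by convolution. After shrinking $\Omega$ around $\operatorname{supp}\varphi$, the $f_j$ are smooth and psh on $\Omega$ and decrease to $f$. The $\varphi_j$ tend to $\varphi$ boundedly at every point and satisfy $dd^c\varphi_j\ge-C\beta$. We may assume that they and $\varphi$ are supported in one compact set $K\subset\Omega$.

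The positive measures $L\varphi_j+C1_K\tau$ are carried by $K$ and tend weakly to $L\varphi+C1_K\tau$. Apply 2.2 to them with $h=f$, and subtract the finite number $C\int_Kf\,d\tau$. This gives the inequality in
$$\int\varphi\,Lf=\lim_j\int\varphi_j\,Lf=\lim_j\int f\,L\varphi_j\le\int f\,L\varphi .$$
The left side is finite, so $f$ is integrable for $L\varphi+C1_K\tau$, and hence for $|L\varphi|$. Dominated convergence and 2.2, now with $h=\varphi$, give
$$\int f\,L\varphi=\lim_j\int f_j\,L\varphi=\lim_j\int\varphi\,Lf_j\le\int\varphi\,Lf .\qquad\square$$

The following consequence is needed only for Theorem 4.2.

**3.2. Corollary.** *Let $T$ be as in 2.4, and let $w\in\mathrm{PSH}(\Omega)$, $0\le w\le1$.*

a) *Every $f\in\mathcal E$ is locally integrable for $dd^cw\wedge T$. In particular, this measure does not charge $\{f=-\infty\}$.*

b) *If $f,g\in\mathcal E$ agree outside a compact set $K$, then for all real $r$*
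$$\int(g-f)\,dd^cw\wedge T=\int(r-w)\,(dd^cf-dd^cg)\wedge T .$$

*Proof.* Given a compact set $K$, take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$. The quasi-psh test function $(w-1+\chi)^+$ equals $w$ near $K$, so Proposition 3.1 gives a). Subtracting its formulas for $f$ and $g$ gives b) with $r=0$. The constant $r$ contributes nothing, since $\int(Lf-Lg)=\int(f-g)\,dd^c\chi\wedge T=0$. $\square$

## 4. The main theorem and applications

**4.1. Theorem.** *Let $T$ be a closed positive current of bidimension $(1,1)$ on an open set $\Omega\subset\mathbf C^n$, and let $u,v\in\mathrm{PSH}^-(\Omega)$. If $f,g\in\mathcal P_T$ agree on $\{u>v\}$, then*
$$Lf|_{\{u>v\}}=Lg|_{\{u>v\}} .$$
*In particular, if $\Omega$ is a bounded hyperconvex domain, $u,u_1,\dots,u_{n-1}\in\mathcal E$, $v\in\mathrm{PSH}^-(\Omega)$ and $T=dd^cu_1\wedge\dots\wedge dd^cu_{n-1}$, then*
$$dd^c\max(u,v)\wedge T|_{\{u>v\}}=dd^cu\wedge T|_{\{u>v\}} .$$

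*Proof.* Fix $a<0$. The set $\{v<a\}$ is open. For $\chi\in C_0^\infty(\{v<a\})$ with $0\le\chi\le1$, consider the quasi-psh test function
$$\varphi=(u-a\chi)^+ .$$
It vanishes outside $\operatorname{supp}\chi\cap\{u\ge a\}$. This set is compact, because $u$ is upper semicontinuous, and it lies in $\{u>v\}$. So $f=g$ on the support of $L\varphi$, and Proposition 3.1 gives
$$\int\varphi\,Lf=\int f\,L\varphi=\int g\,L\varphi=\int\varphi\,Lg .$$
Let $\chi$ decrease to the characteristic function of a compact set $K\subset\{v<a\}$. By dominated convergence,
$$\int_K(u-a)^+Lf=\int_K(u-a)^+Lg .$$
Thus the Radon measures $(u-a)^+Lf$ and $(u-a)^+Lg$ agree on $\{v<a\}$. Dividing by the density, we get $Lf=Lg$ on $\{v<a<u\}$. As $a$ runs over the negative rationals, these sets cover $\{u>v\}$.

For the last assertion take $f=\max(u,v)$ and $g=u$, and use 2.4. $\square$

*Remark.* For the assertion about $\mathcal E$, a reader who grants Cegrell's integration by parts in $\mathcal F$ can skip 2.4 and Section 3. By locality on open sets we may assume $u,u_i\in\mathcal F$. Write $a\chi=p-q$ with $p,q\in\mathcal E_0$ (Lemma 3.1 in [Ce1]). Then $\varphi=\max(u+q,p)-p$ is a difference of two functions of $\mathcal E_0$, so Cegrell's formula applies to it.

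We turn to Theorems 4.9 and 4.7 of [KH], which extend Lemma 1 in [Xi]. For the second we use two further known facts.

(i) If $u\in\mathcal F$, there is an increasing sequence $\psi_j\in\mathcal E$, each term equal to $u$ outside a compact set, which tends to $0$ outside a pluripolar set. This is the inclusion $\mathcal F\subset\mathcal N$ of [Ce2], together with the pluripolarity of negligible sets [BT1].

(ii) Every pluripolar subset of $\Omega$ lies in $\{f=-\infty\}$ for some $f\in\mathcal F$ (Theorem 5.8 in [Ce1]).

**4.2. Theorem.** *Let $u,v\in\mathcal E$ and $P=\{u=v=-\infty\}$. Assume one of the following:*

a) *$\liminf_{z\to\partial\Omega}(u-v)\ge0$, that is, for each $t>0$ we have $u\ge v-t$ outside a compact set $K_t$;*

b) *$u\in\mathcal F$.*

*Let $1\le k\le n$ and $r\ge1$. Let $w_1,\dots,w_k$ be psh with values in $[0,1]$, let $w_{k+1},\dots,w_n\in\mathcal E$, and put $S=dd^cw_{k+1}\wedge\dots\wedge dd^cw_n$. Then*
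$$\frac1{k!}\int_{\{u<v\}}(v-u)^k\,dd^cw_1\wedge\dots\wedge dd^cw_n+\int_{\{u<v\}}(r-w_1)(dd^cv)^k\wedge S\le\int_{\{u<v\}\cup P}(r-w_1)(dd^cu)^k\wedge S .$$

*Proof.* Denote the right side by $I$.

a) Put $h=v-u$ on $\{u<v\}$ and $h=0$ elsewhere. For $t>0$ let
$$v_t=\max(u,v-t),\qquad A_t=K_t\cap\{u\le v-t\}.$$
Then $\{u<v-t\}\subset A_t\subset\{h\ge t\}\cup P$. For $T$ and $w$ as in Corollary 3.2, the measure $(dd^cu-dd^cv_t)\wedge T$ is carried by $A_t$, by Theorem 4.1. That corollary therefore gives, for all real $s$,
$$\int(h-t)^+dd^cw\wedge T=\int_{A_t}(s-w)(dd^cu-dd^cv_t)\wedge T.\tag{1}$$

Suppose that $T$ contains the factor $dd^cw_1$. Then $dd^cu\wedge T$ does not charge $P$, by Corollary 3.2 a). So (1) with $s=1$ yields
$$\int(h-t)^+dd^cw\wedge T\le\int_{\{h\ge t\}}dd^cu\wedge T .$$
For $m\ge2$, multiply by $m(m-1)t^{m-2}$ and integrate over $t>0$. By Tonelli's theorem,
$$\int h^m\,dd^cw\wedge T\le m\int h^{m-1}\,dd^cu\wedge T .$$
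Use this successively for $m=k,\dots,2$, with $w=w_m$ and $T=dd^cw_1\wedge\dots\wedge dd^cw_{m-1}\wedge(dd^cu)^{k-m}\wedge S$. We get
$$\frac1{k!}\int h^k\,dd^cw_1\wedge\dots\wedge dd^cw_n\le\int h\,dd^cw_1\wedge(dd^cu)^{k-1}\wedge S.\tag{2}$$

Next take $s=r$ and $w=w_1$ in (1), and sum over $T=(dd^cu)^i\wedge(dd^cv_t)^{k-1-i}\wedge S$ for $0\le i\le k-1$. The right sides telescope. Keeping only the term $i=k-1$ on the left, we obtain
$$\int(h-t)^+dd^cw_1\wedge(dd^cu)^{k-1}\wedge S+\int_{A_t}(r-w_1)(dd^cv_t)^k\wedge S\le I .$$
On the subset $\{u<v-t\}$ of $A_t$ we have $(dd^cv_t)^k\wedge S=(dd^cv)^k\wedge S$, by Theorem 4.1 applied to one factor at a time. Restrict the second integral to this subset and let $t\searrow0$. Monotone convergence and (2) finish this case.

b) Take $\psi_j$ from (i) and put $v^j=v+\psi_j$. Then $v^j\le u$ outside a compact set, so a) applies to $u$ and $v^j$. Moreover $(dd^cv^j)^k\wedge S\ge(dd^cv)^k\wedge S$, and both $\{u<v^j\}$ and $\{u=-\infty\}$ lie in $\{u<v\}\cup P$. Hence
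$$\frac1{k!}\int_{\{u<v^j\}}(v^j-u)^k\,dd^cw_1\wedge\dots\wedge dd^cw_n+\int_{\{u<v^j\}}(r-w_1)(dd^cv)^k\wedge S\le I .$$
Outside a pluripolar set, $v^j\nearrow v$. By monotone convergence, it remains to check that neither measure on the left charges pluripolar subsets of $\{u<v\}$.

For the first measure this follows from (ii) and Corollary 3.2 a). The same argument covers the second on each set $\{v>-N\}$, where Theorem 4.1 lets us replace one factor $dd^cv$ by $dd^c\max(v,-N)$. These sets cover $\{u<v\}$. $\square$

## References

[BT1] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. **149** (1982), 1-40.

[BT2] E. Bedford and B. A. Taylor, *Fine topology, Šilov boundary, and $(dd^c)^n$*, J. Funct. Anal. **72** (1987), 225-251.

[BGZ] S. Benelkourchi, V. Guedj and A. Zeriahi, *Plurisubharmonic functions with weak singularities*, arXiv:0802.3265.

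[Ce1] U. Cegrell, *The general definition of the complex Monge-Ampère operator*, Ann. Inst. Fourier **54** (2004), 159-179.

[Ce2] U. Cegrell, *A general Dirichlet problem for the complex Monge-Ampère operator*, Ann. Polon. Math. **94** (2008), 131-147.

[DL] H.-S. Do and G. Le, *Integration by parts for plurisubharmonic functions*, arXiv:2606.28957.

[EK] M. El Kadiri, *An equality of Monge-Ampère measures*, arXiv:2207.13610.

[HH] Le Mau Hai and Pham Hoang Hiep, *An equality on the complex Monge-Ampère measures*, J. Math. Anal. Appl. **444** (2016), 503-511.

[HKV] D. T. Huynh, L. Kaufmann and D.-V. Vu, *Intersection of (1,1)-currents and the domain of definition of the Monge-Ampère operator*, arXiv:2003.12501.

[HZG] J. Hbil, M. Zaway and N. Ghiloufi, *Pluricomplex energy classes associated to a positive closed current*, arXiv:1403.0375.

[KH] Nguyen Van Khue and Pham Hoang Hiep, *Some properties of the complex Monge-Ampère operator in Cegrell's classes and applications*, arXiv:0704.0359.

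[Vu] D.-V. Vu, *Relative non-pluripolar product of currents*, arXiv:2004.11111.

[Xi] Y. Xing, *Continuity of the complex Monge-Ampère operator*, Proc. Amer. Math. Soc. **124** (1996), 457-467.
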